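\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=1.04in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Longest Lowest-Density MDS Array Codes for Every Redundancy:
Fourier Minors, Unique Permutation Sums, and Frobenius Descent}
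\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An MDS array code of length \(n\) and redundancy \(r\) stores \(b\) field
elements in each of \(n\) symbols and survives the loss of any \(r\) symbols.
It has lowest density if every information entry enters exactly \(r\) parity
entries; over \(\F_2\) and for \(r\geq2\) this forces \(n\leq rb+1\).
The coset codes of Blaum and Roth and of Louidor and Roth have
\(n=rb+1\) at each prime length \(n\equiv1\pmod r\). Over a fixed field, the
known proofs of their MDS property cover small \(r\) and, for \(r\geq3\), use
a primitive-root hypothesis. We prove unconditionally that, for every
\(r\geq2\) and every finite field, these codes are MDS at infinitely many
lengths. When the characteristic is primitive modulo \(n\), every such
\(n>(4r)^{r\varphi(r)/2}\) works.
The result comes from a version of Chebotar\"ev's theorem in fixed
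characteristic: for every prime \(\ell\) and every \(r\), there are infinitely
many primes \(p\) for which all minors of size at most \(r\) of the Fourier
matrix of order \(p\) are nonzero in characteristic \(\ell\).
A planar convexity argument shows that some term in the expansion of each
minor cannot cancel, and a Frobenius descent shows that the remaining short
sum of roots of unity is nonzero.
\end{abstract}

\section{Introduction}

Array codes of length \(n\) store a column of \(b\) elements of a finite field
\(F\) in each of \(n\) symbols, and a failed storage node erases one whole
symbol. A code with \(rb\) parity entries is MDS if it recovers any \(r\)
erased symbols. In such a code, changing one information entry must change at
least \(r\) parity entries. The codes in which exactly \(r\) of them always
change are said to have lowest density \cite{BR99}. For \(r\geq2\), a binary
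lowest-density MDS code has length at most \(rb+1\) \cite{LR06};
equivalently, \(n\) nodes require columns of at least \((n-1)/r\) bits.
We call a code with \(n=rb+1\) \emph{longest}.

For \(r=2\), Zaitsev, Zinoviev, and Semakov \cite{ZZS83} found longest codes
at prime lengths, and the problem is closely tied to perfect
one-factorizations of complete graphs \cite{XBBW99}. Blaum and Roth
\cite{BR99} extended the construction to every divisor \(r\) of \(p-1\), with
\(p\) prime, by using the cosets of the multiplicative subgroup of order
\(r\). Louidor and Roth \cite{LR06} studied its version of length \(p=rb+1\)
over an arbitrary finite field, which we denote by \(\cZ_F(p,r)\).
These codes always have the required sparse parity-check matrix, but they are
not always MDS. Over a fixed field, the sufficient conditions known to us for
\(r\geq3\) treat small redundancies, principally \(r=3\) and \(r=4\), and
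assume that \(|F|\) is primitive modulo \(p\) \cite{LR06}. The cyclic codes of
Cassuto and Bruck \cite{CB09} inherit these restrictions.
To our knowledge it has remained open whether this construction, or any
other, attains the binary bound \(n\leq rb+1\) at infinitely many lengths for
every \(r\). We show that the construction does.

Other families give up either the fixed field or the symbol size. Sandell and
Tosato \cite{ST13} obtain lowest density for all \(n\) and \(r\) by stacking
scalar MDS codes, over a field that grows with \(n\). The binary XI-code
\cite{XI16} has \(r=3\) and symbols about three times as long as the bound
requires.

The MDS property of \(\cZ_F(p,r)\) is a statement about Fourier minors.
Chebotar\"ev proved that every minor of the complex Fourier matrix of prime
order \(p\) is nonzero; see \cite{SL96}. In characteristic \(\ell\) this can
fail even if \(\ell\) is primitive modulo \(p\), for example when \(\ell=2\)
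and \(p=11\) \cite{Zhang19}. The finite-field theorems of
Zhang \cite{Zhang19}, Caragea, Lee, Malikiosis, and Pfander \cite{CLMP25},
Emmrich and Kunis \cite{EK25}, and Malavolta and Rosen \cite{MR26} take
\(\ell\) large in terms of \(p\). Array codes call for the opposite regime, in
which \(\ell\) and the size of the minors are fixed while \(p\) grows.

Our starting point is the treatment of node erasures in codes over graphs by
Zabokritskiy (Yohananov) \cite{Zab26}. There, cyclic checks are diagonalized,
and the recovery of an erasure pattern is reduced to one small Fourier minor
at each frequency \cite[Lem.~6]{Zab26}. A vanishing minor is excluded by
raising the resulting relation to a Frobenius power that multiplies all
exponents by a known residue \cite[Lem.~10]{Zab26}. An auxiliary integer is
then allowed to vary, which removes the need for a fixed primitive root
\cite[Thm.~12]{Zab26}. That paper does not consider lowest-density codes.
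We carry its plan over to \(\cZ_F(p,r)\). For \(r=3\) a single conjugation is
enough. For general \(r\) there are two new difficulties. The \(r!\) terms of
a minor might cancel modulo \(\ell\) before any root of unity is substituted,
and the terms that remain might have sum zero. We exclude the first by planar
geometry. For the second, we choose primes at which a Frobenius power acts as
a fixed integer \(g\) prime to \(\ell\), and we use all of its iterates at once.

\subsection{Contributions}

\begin{enumerate}
\item \emph{Longest codes for every redundancy.}
For every \(r\geq2\) and every finite field \(F\), we prove that
\(\cZ_F(p,r)\) is MDS for infinitely many primes \(p\)
(Theorem~\ref{thm:main}). Thus the binary length bound is attained infinitely
often for every \(r\). If the characteristic is primitive modulo \(p\), the
code is MDS as soon as \(p>(4r)^{r\varphi(r)/2}\). We also obtain cyclic
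lowest-density MDS codes of every redundancy.

\item \emph{Fourier minors in fixed characteristic.}
We show that all minors of size at most \(r\) are nonzero in characteristic
\(\ell\) when \(p\) is large and either \(\ord_p(\ell)>2rp^{1-1/r^2}\) or some
power of \(\ell\) is congruent modulo \(p\) to a fixed integer \(g\geq2\)
prime to \(\ell\) (Theorem~\ref{thm:fourier}).

\item \emph{Unique permutation sums.}
For distinct complex numbers \(z_1,\ldots,z_s\) and distinct complex numbers
\(w_1,\ldots,w_s\), we prove that some value of \(\sum_iz_{\sigma(i)}w_i\)
comes from exactly one permutation \(\sigma\) (Theorem~\ref{thm:planar}), and
we transfer this to large prime fields.

\item \emph{Short sums of roots of unity.}
For every \(\ell\), \(m\), and \(r\), we give an explicit infinite set of
primes \(p\equiv1\pmod r\) such that, with finitely many exceptions, any \(m\)
distinct \(p\)-th roots of unity are linearly independent over \(\F_\ell\)
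(Proposition~\ref{prop:short} and Lemma~\ref{lem:primes}).
\end{enumerate}

A recent preprint \cite{OAI26} announces the infinitude assertion in Artin's
primitive root conjecture. We do not use it, and primitive roots cannot
suffice here. The length must satisfy \(p\equiv1\pmod r\), and when \(8\mid r\)
this makes \(2\) a square modulo \(p\). For such \(r\) the binary
primitive-root hypothesis holds at no admissible length.

Section~\ref{sec:prelim} sets up array codes and the length bound.
Section~\ref{sec:coset} defines the coset codes, reduces their MDS property to
Fourier minors, and states the main theorem.
Sections~\ref{sec:unique} and~\ref{sec:descent} deal with the two
difficulties described above, and Section~\ref{sec:fourier} combines them.
Section~\ref{sec:discussion} lists what remains open. Two auxiliary proofs are
in the appendices. No result depends on a computer calculation.

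\section{Definitions and Preliminaries}
\label{sec:prelim}

Throughout, \(F\) is a finite field of characteristic \(\ell\) and \(\K\) is an
algebraic closure of \(F\). We write \(\varphi\) for Euler's function,
\(\Z_p\) for \(\Z/p\Z\), and \(\ord_p(\ell)\) for the order of \(\ell\) in
\(\Z_p^\times\).

\begin{definition}[MDS array code]
Let \(1\leq r<n\) and \(k\triangleq n-r\). An array code of length \(n\),
symbol size \(b\), and redundancy \(r\) is the kernel of a full-row-rank matrix
\[
 H=(H_1\mid\cdots\mid H_n)\in F^{rb\times nb}
\]
whose blocks have \(b\) columns each. For a set \(A\) of block indices, let
\(H|_A\) consist of the blocks indexed by \(A\). The code is MDS if \(H|_A\) is
nonsingular whenever \(|A|=r\). The matrix \(H\) is systematic if \(rb\) of its
columns, in arbitrary positions, form an identity matrix. These are the parity
columns, and the others are the information columns.
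\end{definition}

Let \(H\) be a systematic matrix of an MDS code. A nonzero vector in its row
space vanishes on at most \(r-1\) blocks, so every row meets at least \(k+1\)
blocks. An information column of weight \(w\) yields a codeword with \(w+1\)
nonzero entries, so \(w\geq r\). Since \((k+1)rb=rb+r\cdot kb\), all rows have
weight \(k+1\) exactly when all information columns have weight \(r\).

\begin{definition}[Lowest density]
An MDS array code has lowest density if it has a systematic parity-check
matrix in which every row has weight \(k+1\).
\end{definition}

The next bound is known \cite{LR06}; we include its short proof.

\begin{lemma}[Length bound]
\label{lem:length}
A binary lowest-density MDS code with \(r\geq2\) has \(n\leq rb+1\).
\end{lemma}

\begin{proof}
Each row has weight \(k+1\) and meets \(k+1\) blocks, so the columns of any one
block have disjoint supports. A block with no parity column therefore consists
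of \(b\) disjoint columns of weight \(r\), whose sum is the all-one vector.
Two such blocks would give a dependency among the columns of two blocks,
contrary to the MDS property. Hence at least \(n-1\) blocks contain one of the
\(rb\) parity columns.
\end{proof}

For a prime \(p\neq\ell\), fix \(\zeta\in\K\) of order \(p\). For
\(s\)-subsets \(T=\{t_1,\ldots,t_s\}\) and \(A=\{a_1,\ldots,a_s\}\) of
\(\Z_p\), put
\[
 M(T,A)\triangleq\bigl(\zeta^{t_ja_i}\bigr)_{j,i=1}^s .
\]
We call its determinant a Fourier minor of size \(s\). It expands as
\begin{equation}
 \det M(T,A)=\sum_{\sigma\in\mathfrak S_s}\sgn(\sigma)\,\zeta^{S_\sigma},
 \qquad
 S_\sigma\triangleq\sum_{i=1}^s t_{\sigma(i)}a_i\in\Z_p .
\label{eq:expansion}
\end{equation}
The pair \((T,A)\) \emph{has a unique sum} if some \(S_\sigma\) differs from
\(S_\tau\) for all \(\tau\ne\sigma\). In that case the term \(\zeta^{S_\sigma}\)
keeps the coefficient \(\pm1\) when equal exponents are collected, and so
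\begin{equation}
 \det M(T,A)=D(\zeta),\qquad
 0\neq D\in\F_\ell[X],\quad \deg D<p,\quad
 D\text{ has at most }s!\text{ terms}.
\label{eq:sparse}
\end{equation}

\section{The Coset Construction}
\label{sec:coset}

Let \(p\ne\ell\) be prime, let \(r\geq2\) divide \(p-1\), and put
\(b\triangleq(p-1)/r\). Let \(U\) be the subgroup of order \(r\) in
\(\Z_p^\times\). For \(a\in\Z_p\), the maps
\[
 x\longmapsto a+u(x-a),\qquad u\in U,
\]
form a group with \(b+1\) orbits on \(\Z_p\): the point \(a\) and the
translates by \(a\) of the cosets of \(U\). We call them the orbits about \(a\).

\begin{definition}[Coset code \cite{BR99,LR06}]
Let \(H_a\) have rows indexed by \(\Z_p\setminus\{0\}\) and, as its columns,
the indicator vectors of the \(b\) orbits about \(a\) that do not contain
\(0\). Put
\[
 H\triangleq(H_a)_{a\in\Z_p}\in F^{rb\times pb},
 \qquad
 \cZ_F(p,r)\triangleq\ker H .
\]
\end{definition}

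The orbits \(\{a\}\) with \(a\ne0\) form an identity matrix, so \(H\) is
systematic. Row \(x\) has a single one in \(H_a\), unless \(x\) and \(0\) lie
in the same orbit about \(a\), in which case it has none. This exception means
that \(x=a(1-u)\) for some \(u\in U\setminus\{1\}\), and it occurs for exactly
\(r-1\) values of \(a\). Every row thus has weight \(p-r+1\). Whenever
\(\cZ_F(p,r)\) is MDS, it is therefore a longest lowest-density code.

\subsection{Erased symbols and local minors}

A determinant test of the following kind underlies the earlier results on
these codes. We state it as an exact nullity formula, on the model of
\cite[Lem.~6]{Zab26}.

\begin{lemma}[Local minor criterion]
\label{lem:local}
For every \(r\)-subset \(A\subseteq\Z_p\), the nullity of \(H|_A\) is
\[
 \sum_{T\in\Z_p^\times/U}\bigl(r-\rank M(T,A)\bigr).
\]
Consequently, \(\cZ_F(p,r)\) is MDS if and only if \(\det M(U,A)\ne0\) for
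every \(r\)-subset \(A\).
\end{lemma}

\begin{proof}
The nullity may be computed over \(\K\). Let \(W_a\) be the space of functions
\(\Z_p\to\K\) that are constant on each orbit about \(a\). The columns of
\(H_a\), extended by zero at \(0\), form a basis of
\(\{f\in W_a:f(0)=0\}\). Every class of \(W_a\) modulo constant functions has
exactly one representative in this subspace. Hence \(\ker H|_A\) is identified
with the tuples \((f_a)_{a\in A}\) of such classes whose sum is constant.

The transform \(\hat f(t)\triangleq\sum_xf(x)\zeta^{tx}\) is invertible because
\(p\ne\ell\), and \(f\) is constant exactly when \(\hat f(t)=0\) for all
\(t\neq0\). The transform of \(x\mapsto f(a+x)\) is \(\zeta^{-ta}\hat f(t)\),
and a function is invariant under multiplication by \(U\) exactly when its
transform is. The class of \(f_a\in W_a\) is thus described by one free value
\(y_{a,T}\) for each coset \(T\) of \(U\), through
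\[
 \hat f_a(t)=\zeta^{ta}y_{a,T}\qquad(t\in T).
\]
The sum of the \(f_a\) is constant exactly when
\(M(T,A)(y_{a,T})_{a\in A}=0\) for every \(T\). This gives the formula. The
last assertion follows because \(M(tU,A)=M(U,tA)\) for \(t\ne0\).
\end{proof}

Some condition on \(p\) is necessary. For \(\ell=2\), \(p=7\), and \(r=3\), we
may choose \(\zeta\) with \(1+\zeta+\zeta^3=0\). Here \(U=\{1,2,4\}\) consists
of powers of \(2\), so every row of \(M(U,\{0,1,3\})\) has sum zero, and the
code is not MDS.

\begin{theorem}[Longest codes for every redundancy]
\label{thm:main}
Let \(r\geq2\), let \(F\) be a finite field of characteristic \(\ell\), and let
\(p\neq\ell\) be a prime with \(p\equiv1\pmod r\). The code \(\cZ_F(p,r)\) is
MDS in each of the following cases.
\begin{enumerate}
\item[(a)] \(\ell\) is primitive modulo \(p\) and \(p>(4r)^{r\varphi(r)/2}\).
\item[(b)] \(\ord_p(\ell)>2r\,p^{1-1/r^2}\).
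\item[(c)] \((\ell+1)^r\) is congruent to a power of \(\ell\) modulo \(p\), and
\(p\) exceeds a constant depending only on \(r\) and \(\ell\).
\end{enumerate}
Infinitely many primes \(p\equiv1\pmod r\) satisfy \textup{(c)}. In particular,
for every \(r\geq2\) the bound of Lemma~\ref{lem:length} is attained at
infinitely many lengths.
\end{theorem}

The proof is completed in Section~\ref{sec:fourier}. If \(|F|\) is primitive
modulo \(p\), then so is \(\ell\), so (a) covers the classical hypothesis.

\subsection{Three erased symbols}

The case \(r=3\) already shows how a Frobenius power supplies a second
equation. The conjugation below is the one used in \cite[Lem.~10]{Zab26}. We
apply it to an arbitrary minor.

\begin{proposition}[Minors of size three]
\label{prop:three}
If \(\ord_p(\ell)\) is even, every Fourier minor of size at most three is
nonzero. In particular, \(\cZ_{\F_2}(p,3)\) is MDS for every prime
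\(p\equiv13,19\pmod{24}\).
\end{proposition}

\begin{proof}
A minor of size two is nonzero because its two exponents differ by
\((t_1-t_2)(a_1-a_2)\neq0\). For size three, divide each column by its first
entry to obtain columns \((1,x_i,y_i)^{\mathsf T}\). Here \(x_i,y_i\) are
\(p\)-th roots of unity and the \(x_i\) are distinct. A row dependency reads
\[
 \alpha+\beta x_i=\gamma y_i\qquad(i=1,2,3),
\]
and \(\alpha,\beta,\gamma\) are all nonzero since minors of size two are.
Put \(Q\triangleq\ell^{\ord_p(\ell)/2}\), so that \(Q\equiv-1\pmod p\).
Multiplying the dependency by its \(Q\)-th power gives
\[
 (\alpha+\beta x_i)(\alpha^Q+\beta^Qx_i^{-1})=\gamma^{Q+1}.
\]
After multiplication by \(x_i\), this is a quadratic equation with leading
coefficient \(\alpha^Q\beta\neq0\) and three distinct roots, which is
impossible. Finally, the primes \(p\equiv13,19\pmod{24}\) satisfy
\(p\equiv1\pmod3\) and have \(2\) as a nonresidue, so \(\ord_p(2)\) is even.
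\end{proof}

\section{Unique Permutation Sums}
\label{sec:unique}

For real numbers, the rearrangement inequality says that the largest
permutation sum is attained only once. This does not help with the subgroup
\(U\), whose analogue in characteristic zero is the set of complex \(r\)-th
roots of unity. We therefore prove a complex statement first and then reduce
it modulo \(p\).

\subsection{The complex case}

The convex hull of the complex permutation sums arises in least-squares
alignment of planar point sets, and Bhattacharjee, Campbell, and Shome
\cite{BCS26} study it under the name permutation polygon. We need to know that
one of its vertices comes from a single permutation. We prove this directly
and make no priority claim with respect to that literature. The piecewise
linear convex function in the proof is the usual dual description of a
least-squares assignment \cite{AHA98}.

\begin{theorem}[Unique complex sum]
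\label{thm:planar}
Let \(z_1,\ldots,z_s\in\C\) be distinct, let \(w_1,\ldots,w_s\in\C\) be
distinct, and put \(S_\sigma\triangleq\sum_iz_{\sigma(i)}w_i\). There is a
permutation \(\sigma\) such that \(S_\sigma\neq S_\tau\) for all
\(\tau\neq\sigma\).
\end{theorem}

\begin{proof}
After multiplying all \(w_i\) by a suitable common number of modulus one, we
may assume that different values of \(S_\sigma\) have different real parts.
For \(j\neq j'\) and \(i\neq h\), the nonzero number
\((z_j-z_{j'})(w_i-w_h)\) is the difference of the sums of two permutations
that differ by a transposition. Hence
\begin{equation}
 \Re\bigl((z_j-z_{j'})(w_i-w_h)\bigr)\ne0
 \qquad(j\ne j',\ i\ne h).
\label{eq:generic}
\end{equation}
Relabel the \(z_j\) so that the identity maximizes \(\Re S_\sigma\), and
suppose that \(S_\tau=S_{\rm id}\) for some \(\tau\ne{\rm id}\). Write
\(\tau=\tau'\tau''\), where \(\tau'\) is one nontrivial cycle of \(\tau\).
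Then \(S_{\tau'}+S_{\tau''}=S_\tau+S_{\rm id}=2S_{\rm id}\). So \(\tau'\) also
maximizes the real part, and \(S_{\tau'}=S_{\rm id}\). After a simultaneous
relabeling of the \(z_i\) and \(w_i\), we have \(\tau'=(1\,2\,\cdots\,m)\) with
\(m\geq2\). Reading indices modulo \(m\),
\begin{equation}
 \sum_{i=1}^m(z_{i+1}-z_i)\,w_i=0 .
\label{eq:cycle}
\end{equation}

We first show that \(z_1,\ldots,z_m\) trace a simple polygon. By linear
programming duality for the assignment problem, there are real numbers
\(\alpha_j,\beta_i\) with
\[
 \Re(z_jw_i)\leq\alpha_j+\beta_i\quad\text{for all }i,j,
 \qquad
 \sum_j\alpha_j+\sum_i\beta_i=\Re S_{\rm id}.
\]
Equality then holds at every pair used by a maximizing permutation. Define
affine functions on the plane by
\[
 f_i(z)\triangleq\Re(zw_i)-\beta_i,\qquad1\leq i\leq m .
\]
At the point \(z_j\), \(1\leq j\leq m\), their maximum is \(\alpha_j\), and it
is attained by both \(f_j\) and \(f_{j-1}\). Let \(I_i\) be the open segment
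from \(z_i\) to \(z_{i+1}\). For \(h\neq i\), the affine function \(f_i-f_h\)
is nonnegative at both ends of \(I_i\), and by \eqref{eq:generic} its values
there differ. It is therefore positive on \(I_i\). Thus \(f_i\) is the only
maximal function at each point of \(I_i\). It follows that the segments
\(I_i\) are pairwise disjoint and contain none of \(z_1,\ldots,z_m\). This
rules out \(m=2\), where \(I_1=I_2\). For \(m\geq3\) it shows that the closed
polygon is simple. Let \(\Omega\) be its interior.

We next evaluate \eqref{eq:cycle} by a discrete Green formula. The lines
\(f_i=f_h\), \(i\ne h\), and the lines containing the sides cut \(\Omega\) into
finitely many convex cells that meet edge to edge. Each \(z_j\) is a vertex of
this subdivision, because the line \(f_j=f_{j-1}\) crosses the line of \(I_j\)
there. On the interior of a cell \(P\), a single function \(f_{i(P)}\) is
maximal; put \(w_P\triangleq w_{i(P)}\). The counterclockwise edge vectors
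\(e\in\C\) of any cell add up to zero, so
\begin{equation}
 \sum_P\ \sum_{e\text{ edge of }P}w_P\,e=0 .
\label{eq:green}
\end{equation}
A cell with an edge along \(I_i\) has \(i(P)=i\). The edges on the boundary of
\(\Omega\) therefore contribute \(\pm\sum_i(z_{i+1}-z_i)w_i\), which is zero by
\eqref{eq:cycle}.

Every other edge is shared by two cells. If its vector \(e\) has \(P\) on the
left and \(P'\) on the right, its total contribution is \((w_P-w_{P'})e\). This
is zero if \(i(P)=i(P')\). Otherwise \(f_{i(P)}-f_{i(P')}\) vanishes on the
edge and is positive to its left. Its derivative in the direction
\(\sqrt{-1}\,e\) is then positive, that is,
\[
 -\Im\bigl((w_P-w_{P'})e\bigr)
 =\Re\bigl(\sqrt{-1}\,e\,(w_P-w_{P'})\bigr)>0 .
\]
At least one edge is of this kind. Indeed, the indices \(1\) and \(2\) both
occur, and any two cells are joined by a chain of cells sharing edges, because
\(\Omega\) stays connected when finitely many points are removed. The left
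side of \eqref{eq:green} thus has negative imaginary part, a contradiction.
\end{proof}

\subsection{Reduction modulo a prime}

The next step is an instance of the transfer of bounded configurations between
\(\Z_p\) and \(\C\); compare \cite{VWW11,Grosu14}.

\begin{proposition}[Unique sums modulo a large prime]
\label{prop:modp}
For every \(r\) there is a constant \(p_1(r)\) such that, for every prime
\(p>p_1(r)\), every pair \((T,A)\) of subsets of \(\Z_p\) with
\(1\leq|T|=|A|\leq r\) has a unique sum.
\end{proposition}

\begin{proof}
Fix \(2\leq s\leq r\) and a map \(\iota:\mathfrak S_s\to\mathfrak S_s\) without
fixed points. In \(\Z[Z_1,\ldots,Z_s,W_1,\ldots,W_s]\), put
\[
 G_\sigma\triangleq\sum_i\bigl(Z_{\sigma(i)}-Z_{\iota(\sigma)(i)}\bigr)W_i,
 \qquad
 \Delta\triangleq\prod_{i<j}(Z_i-Z_j)(W_i-W_j).
\]
By Theorem~\ref{thm:planar}, \(\Delta\) vanishes at every common complex zero
of the \(G_\sigma\). By the Nullstellensatz, there are positive integers
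\(d_\iota,N_\iota\) such that \(d_\iota\Delta^{N_\iota}\) is a combination of
the \(G_\sigma\) with integer polynomial coefficients. Let \(p_1(r)\) be the
largest of the finitely many \(d_\iota\). If \((T,A)\) has no unique sum,
choose \(\iota(\sigma)\neq\sigma\) with \(S_{\iota(\sigma)}=S_\sigma\) for each
\(\sigma\). At \((T,A)\) all \(G_\sigma\) vanish and \(\Delta\) does not, so
\(p\) divides \(d_\iota\).
\end{proof}

When \(T\) is the subgroup \(U\), the coincidences are linear in \(A\), and a
norm estimate replaces the Nullstellensatz. Appendix~\ref{app:lifting} proves
the resulting bound.

\begin{proposition}[Explicit threshold for the subgroup]
\label{prop:explicit}
Let \(r\geq2\), and let \(p>(4r)^{r\varphi(r)/2}\) be a prime with
\(p\equiv1\pmod r\). Then \((U,A)\) has a unique sum for every \(r\)-subset
\(A\subseteq\Z_p\).
\end{proposition}

\section{Frobenius Descent and Short Sums of Roots of Unity}
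\label{sec:descent}

It remains to show that the sparse polynomial \(D\) in \eqref{eq:sparse} does
not vanish at \(\zeta\). Suppose that a fixed integer \(g\) is a power of
\(\ell\) modulo \(p\). One relation \(\sum_ic_ix_i=0\) over \(\F_\ell\) among
\(p\)-th roots of unity then gives the infinitely many relations
\(\sum_ic_ix_i^{g^\nu}=0\), and these equations do not mention \(p\).

Using a Galois element that acts on torsion points as an integer goes back to
the proofs of the Manin--Mumford statement for curves in tori \cite{Lang65};
see also \cite{Hindry88}. The descent below adapts the method used by Masser
\cite{Masser04} and Derksen \cite{Derksen07} for linear equations in
characteristic \(\ell\). We give a complete proof of the case that we need.

\subsection{A descent along powers of an integer}

For a field \(L\supseteq\K\), let \(L^{\ell^e}\) be its subfield of
\(\ell^e\)-th powers. It contains \(\K\). The following standard fact is proved
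in Appendix~\ref{app:independence}.

\begin{lemma}[Independence over Frobenius subfields]
\label{lem:independence}
Let \(L\) be a finitely generated field extension of \(\K\). Elements
\(y_1,\ldots,y_s\in L\) that are linearly independent over \(\K\) are linearly
independent over \(L^{\ell^e}\) for all sufficiently large \(e\).
\end{lemma}

Call a nonempty set \(E\subseteq\Z\) \emph{crowded} if, for every \(n\in E\)
and every \(e\geq0\), some other element of \(E\) is congruent to \(n\) modulo
\(\ell^e\). If \(E\) is crowded and \(n_0\in E\), then
\((E-n_0)\cap\ell^e\Z\) is crowded for every \(e\). If \(g\geq2\) is prime to
\(\ell\), the set \(\{g^\nu:\nu\geq0\}\) is crowded, since
\(g^{\nu+\varphi(\ell^e)}\equiv g^\nu\pmod{\ell^e}\).

\begin{lemma}[Frobenius descent]
\label{lem:descent}
Let \(L\) be a finitely generated field extension of \(\K\). Let
\(x_1,\ldots,x_m\in L^\times\) satisfy \(x_i/x_h\notin\K\) for all \(i\ne h\),
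and let \(c_1,\ldots,c_m\in L\) be not all zero. Then every crowded set contains
an \(n\) with
\[
 \sum_{i=1}^mc_ix_i^{\,n}\neq0 .
\]
\end{lemma}

\begin{proof}
We use induction on \(m\), the case \(m=1\) being clear. Let \(m\geq2\). By
induction we may assume that every \(c_i\) is nonzero. Suppose that the sum
vanishes on a crowded set \(E\).

The ratio \(c_1x_1^n/(c_2x_2^n)\) lies in \(\K\) for at most one integer \(n\).
Otherwise a nonzero power of \(x_1/x_2\) would lie in \(\K\), and so would
\(x_1/x_2\). Choose \(n_0\in E\) for which this ratio is not in \(\K\), and put
\(y_i\triangleq c_ix_i^{n_0}\). Then \(y_1,y_2\) are independent over \(\K\).
After reordering the remaining indices, \(y_1,\ldots,y_s\) is a basis of the
\(\K\)-span of all the \(y_i\), where \(s\geq2\). Write
\[
 y_i=\sum_{j=1}^s\lambda_{ji}y_j,\qquad\lambda_{ji}\in\K ,
\]
so that \(\lambda_{11}=1\) and \(\lambda_{12}=0\). By
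Lemma~\ref{lem:independence}, choose \(e\) such that \(y_1,\ldots,y_s\) are
independent over \(L^{\ell^e}\). For \(n\) in the crowded set
\(E'\triangleq(E-n_0)\cap\ell^e\Z\), we have
\[
 0=\sum_{i=1}^my_ix_i^{\,n}
  =\sum_{j=1}^sy_j\sum_{i=1}^m\lambda_{ji}x_i^{\,n}.
\]
The inner sums belong to \(L^{\ell^e}\), so each of them is zero. For \(j=1\)
we obtain a relation on \(E'\) that involves \(x_1\) and omits \(x_2\). This
contradicts the induction hypothesis.
\end{proof}

\begin{proposition}[No short vanishing sums]
\label{prop:short}
Let \(m\geq1\), and let \(g\geq2\) be an integer prime to \(\ell\). There is an
integer \(N=N(m,\ell,g)\) with the following property. If \(p>N\) is a prime
different from \(\ell\) and \(g\) is congruent to a power of \(\ell\) modulo
\(p\), then every set of at most \(m\) distinct \(p\)-th roots of unity in
\(\K\) is linearly independent over \(\F_\ell\).
\end{proposition}

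\begin{proof}
For \(1\leq j\leq m\) and \(c\in(\F_\ell^\times)^j\), consider the Zariski
closed set
\[
 V_c\triangleq\Bigl\{x\in(\K^\times)^j:
 \sum_{i=1}^jc_ix_i^{\,g^\nu}=0\text{ for all }\nu\geq0\Bigr\}.
\]
It has finitely many irreducible components. Let \(Y\) be one of them. The
coordinate functions are nonzero elements of the function field \(\K(Y)\), and
they satisfy all the displayed equations. By Lemma~\ref{lem:descent}, applied
to the crowded set of powers of \(g\), some ratio \(x_i/x_h\) with \(i\ne h\)
is constant on \(Y\). This constant has finite order, as does every element of
\(\K^\times\). Choose one such constant for every component of every \(V_c\),
and let \(N\) be a positive common multiple of their finitely many orders.
Then every point of every \(V_c\) has \((x_i/x_h)^N=1\) for some \(i\ne h\).

Now suppose that \(\sum_{i=1}^jc_ix_i=0\) for distinct \(p\)-th roots of unity
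\(x_i\) and nonzero \(c_i\in\F_\ell\), with \(j\leq m\). Let
\(\ell^u\equiv g\pmod p\). Raising the relation to the power \(\ell^{u\nu}\)
for each \(\nu\geq0\) shows that \(x\in V_c\). Each ratio \(x_i/x_h\) with
\(i\neq h\) has order \(p\), so \(p\mid N\). This contradicts \(p>N\).
\end{proof}

\subsection{An infinite supply of primes}

We need primes that satisfy the hypothesis of Proposition~\ref{prop:short} and
are also congruent to \(1\) modulo \(r\). One cyclotomic polynomial gives both
conditions. The infinitude argument is the elementary one for prime divisors
of exponential sequences, in the manner of P\'olya \cite{Polya21}. Let
\(\Phi_r\) be the \(r\)-th cyclotomic polynomial, and put
\[
 h\triangleq\ell+1,\qquad
 \Psi(X)\triangleq h^{\varphi(r)}\Phi_r(X/h)\in\Z[X].
\]

\begin{lemma}[Admissible primes]
\label{lem:primes}
Let \(r\geq2\). Infinitely many primes divide at least one of the integers
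\(\Psi(\ell^\nu)\), \(\nu\geq1\). Every such prime \(p>r\) is different from
\(\ell\), satisfies \(p\equiv1\pmod r\), and has \(h^r\) congruent to a power
of \(\ell\) modulo \(p\).
\end{lemma}

\begin{proof}
The polynomial \(\Psi\) is monic, has constant term \(h^{\varphi(r)}\), and is
positive at positive arguments. Its other nonleading coefficients are
multiples of \(h\). So each \(\Psi(\ell^\nu)\) is a positive integer prime to
\(\ell h\).

Suppose that only finitely many primes occur, and let \(P\) be their product.
Put \(B\triangleq\Psi(\ell)\). For \(\nu\equiv1\pmod{\varphi(BP)}\) we have
\(\ell^\nu\equiv\ell\), and hence \(\Psi(\ell^\nu)\equiv B\), modulo \(BP\).
The quotient \(\Psi(\ell^\nu)/B\) is then a positive integer congruent to \(1\)
modulo \(P\), all of whose prime factors divide \(P\). It must equal \(1\),
which is false for large \(\nu\).

If \(p>r\) divides \(\Psi(\ell^\nu)\), then \(\ell^\nu h^{-1}\) is a root of
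\(\Phi_r\) in \(\Z_p\) and therefore has order exactly \(r\). Thus
\(r\mid p-1\) and \(h^r\equiv\ell^{\nu r}\pmod p\).
\end{proof}

For example, for \(\ell=2\) and \(r=5\) these are the prime divisors of the
integers \((2^{5\nu}-3^5)/(2^\nu-3)\).

\section{Fourier Minors in Fixed Characteristic}
\label{sec:fourier}

When the order of \(\ell\) is very large, a degree comparison can take the
place of the descent. The simultaneous dilation of exponents in the next proof
is a familiar device; it is applied to short dependencies among roots of unity
in \cite{KY09}.

\begin{lemma}[Large order]
\label{lem:large}
Let \(\ord_p(\ell)>2r\,p^{1-1/r^2}\). If \((T,A)\) has a unique sum and
\(1\leq|T|=|A|\leq r\), then \(\det M(T,A)\ne0\).
\end{lemma}

\begin{proof}
We may assume that \(s\triangleq|A|\geq2\). The integer matrices \((y_{ji})\)
that are congruent modulo \(p\) to a multiple \(c\,(t_ja_i)\) form a lattice of
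dimension \(s^2\) and covolume \(p^{s^2-1}\). By Minkowski's theorem it has a
nonzero point with all \(|y_{ji}|\leq p^{1-1/s^2}<p\). The corresponding \(c\)
is nonzero modulo \(p\). Let \(\eta\) be the \(p\)-th root of unity with
\(\eta^c=\zeta\). Then \(\det M(T,A)\) is the value at \(\eta\) of the Laurent
polynomial \(\det(X^{y_{ji}})\) over \(\F_\ell\). The exponent belonging to
\(\sigma\) is congruent to \(cS_\sigma\), so the unique sum makes this
polynomial nonzero. Its exponents lie in an interval of length
\(2sp^{1-1/s^2}\leq2rp^{1-1/r^2}\). Since \(\eta\) has degree \(\ord_p(\ell)\)
over \(\F_\ell\), it is not a root.
\end{proof}

\begin{theorem}[Chebotar\"ev's theorem for minors of bounded size]
\label{thm:fourier}
Let \(\ell\) be prime and \(r\geq2\), and let \(p\ne\ell\) be a prime with
\(p>p_1(r)\). Every Fourier minor of size at most \(r\) is nonzero in
characteristic \(\ell\) under either of the following conditions.
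\begin{enumerate}
\item[(i)] \(\ord_p(\ell)>2r\,p^{1-1/r^2}\).
\item[(ii)] Some integer \(g\geq2\) prime to \(\ell\) is congruent to a power
of \(\ell\) modulo \(p\), and \(p>N(r!,\ell,g)\).
\end{enumerate}
Infinitely many primes \(p\equiv1\pmod r\) satisfy \textup{(ii)} with
\(g=(\ell+1)^r\).
\end{theorem}

\begin{proof}
Every pair \((T,A)\) in question has a unique sum by
Proposition~\ref{prop:modp}. Under (i), apply Lemma~\ref{lem:large}. Under
(ii), equation \eqref{eq:sparse} writes the minor as a nontrivial
\(\F_\ell\)-linear combination of at most \(r!\) distinct \(p\)-th roots of
unity, and Proposition~\ref{prop:short} shows that it is nonzero. The last
assertion is Lemma~\ref{lem:primes}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:local}, we must show that \(\det M(U,A)\ne0\) for every
\(r\)-subset \(A\).

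In case (a), Proposition~\ref{prop:explicit} gives a unique sum, so the minor
is \(D(\zeta)\) as in \eqref{eq:sparse}. The minimal polynomial of \(\zeta\)
over \(\F_\ell\) is \(1+X+\cdots+X^{p-1}\). If \(D(\zeta)=0\), then \(D\) is a
nonzero constant multiple of it and has \(p\) terms. This is impossible
because \(r!<(4r)^{r\varphi(r)/2}<p\). The first of these inequalities is
direct for \(r=2\) and follows from \(\varphi(r)\geq2\) for \(r\geq3\).

In case (b), the inequality \(p>\ord_p(\ell)\) gives
\(p>(2r)^{r^2}\geq(4r)^{r\varphi(r)/2}\). Proposition~\ref{prop:explicit} and
Lemma~\ref{lem:large} now apply.

Case (c), together with the infinitude of the primes satisfying it, is
Theorem~\ref{thm:fourier}(ii) with \(g=(\ell+1)^r\).
\end{proof}

\begin{remark}
\label{rem:grh}
Erd\H os and Murty \cite{EM99} showed that the generalized Riemann hypothesis
implies \(\ord_p(\ell)>p/\log p\) for a set of primes of density one. Under
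that hypothesis, case (b) shows that \(\cZ_F(p,r)\) is MDS for almost all
primes \(p\equiv1\pmod r\). This is the only conditional statement in the
paper.
\end{remark}

\subsection{Cyclic codes and sum complexes}

The first consequence uses the cyclic ordering introduced by Cassuto and Bruck
\cite{CB09}.

\begin{corollary}[Cyclic codes for every redundancy]
For every \(r\geq2\) and every finite field, there are infinitely many cyclic
lowest-density MDS array codes of redundancy \(r\) with \(n=rb\). Their duals
are cyclic lowest-density MDS codes with \(k=r\).
\end{corollary}

\begin{proof}
Take \(p>r+1\) such that \(\cZ_F(p,r)\) is MDS, and delete the block \(H_0\).
The remaining matrix is systematic, and any \(r\) of its blocks are still
nonsingular. Each row loses one nonzero entry and has weight \((p-1-r)+1\), as
required. Fix an order of the orbits \(O\) that index the columns of \(H_1\),
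and index the columns of \(H_a\) by the sets \(aO\) in the same order. Arrange
the blocks along the powers of a generator \(\gamma\) of \(\Z_p^\times\).
Multiplication by \(\gamma\) permutes the rows and shifts the blocks
cyclically, so the code is cyclic.

The dual code is the row space. Its nonzero words meet at least \(n-r+1\)
blocks, so it is MDS. If the columns are permuted to the form \((I\mid B)\),
the dual has the systematic parity-check matrix \((-B^{\mathsf T}\mid I)\),
whose rows have weight \(r+1\).
\end{proof}

For an \(r\)-subset \(A\subseteq\Z_p\), with \(p>r\), the sum complex \(X_A\) of
Linial, Meshulam, and Rosenthal \cite{LMR10} has vertex set \(\Z_p\). Its faces
are all sets of size less than \(r\) and the \(r\)-sets whose sum lies in
\(A\). By \cite[Thm.~1.1]{LMR10}, its homology over \(\F_\ell\), \(\ell\ne p\),
in each of the degrees \(r-2\) and \(r-1\) has dimension
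\[
 \frac1r\sum_{0\in T,\ |T|=r}\dim\ker M(T,A)
 \qquad(r\geq3).
\]
The lower reduced homology vanishes because the \((r-2)\)-skeleton is complete.
Theorem~\ref{thm:fourier} therefore gives a second consequence.

\begin{corollary}[Acyclic sum complexes]
For every prime \(\ell\) and every \(r\geq3\), there are infinitely many primes
\(p\) such that \(X_A\) is \(\F_\ell\)-acyclic for all \(r\)-subsets
\(A\subseteq\Z_p\).
\end{corollary}

\section{Discussion and Open Problems}
\label{sec:discussion}

The coset codes attain the binary bound \(n\leq rb+1\) at infinitely many
lengths for every redundancy, and the same zero-one matrices give MDS codes
over every finite field. Three questions remain.

First, the lengths supplied by Lemma~\ref{lem:primes} are prime divisors of an
exponentially growing sequence, and we prove no density bound for them.
Proposition~\ref{prop:three} gives a set of primes of positive density for
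\(r=3\), and Remark~\ref{rem:grh} indicates that almost all admissible primes
should work for every \(r\). An unconditional proof would follow if the
conclusion of Proposition~\ref{prop:short} held for almost all primes \(p\).

Second, the thresholds are far too large for storage systems of practical
size. The bounds in cases (a) and (b) of Theorem~\ref{thm:main} are explicit,
but we give no estimate for the constant in case (c). It would be useful to
know whether a threshold polynomial in \(r\) is enough in case (a).

Third, case (a) allows \(r\) to grow slowly. For large \(p\) with \(\ell\)
primitive, it covers every divisor \(r\geq2\) of \(p-1\) up to
\((\log p/\log\log p)^{1/2}\). We do not know how large a Fourier minor must be
before it can vanish at such a prime, or whether longest codes exist
infinitely often with \(r\) as large as a fixed power of \(n\).

\appendix

\section{Proof of the Explicit Threshold}
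\label{app:lifting}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
Let \(\omega\) generate \(U\), and write \(t_j\triangleq\omega^j\) for
\(1\leq j\leq r\). Let \(\varepsilon\in\C\) be a primitive \(r\)-th root of
unity. Since \(\Phi_r(\omega)=0\) in \(\Z_p\), there is a surjective ring
homomorphism \(\pi:\Z[\varepsilon]\to\Z_p\) with \(\pi(\varepsilon)=\omega\).
Its kernel has index \(p\), so the norm of every element of the kernel is
divisible by \(p\). Consider the row vectors
\[
 v_{\sigma,\tau}\triangleq
 \bigl(\varepsilon^{\sigma(i)}-\varepsilon^{\tau(i)}\bigr)_{i=1}^r
 \quad(\sigma,\tau\in\mathfrak S_r),
 \qquad
 d_{ij}\triangleq\mathbf e_i-\mathbf e_j\quad(i\neq j),
\]
where the \(\mathbf e_i\) are the unit vectors. All conjugates of their entries
have modulus at most \(2\). By Hadamard's inequality, a minor of a matrix built
from these rows has norm at most \((4r)^{r\varphi(r)/2}<p\) in absolute value.
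A nonzero minor therefore has a nonzero image under \(\pi\). Hence every family
of these rows has the same rank over \(\C\) as its image has over \(\Z_p\).

Put \(a\triangleq(a_1,\ldots,a_r)^{\mathsf T}\), so that
\(\pi(v_{\sigma,\tau})\,a=S_\sigma-S_\tau\). Let \(R\) be the family of all
\(v_{\sigma,\tau}\) for which this difference is zero. Since
\(\pi(d_{ij})\,a=a_i-a_j\neq0\), the vector \(\pi(d_{ij})\) is not in the span
of \(\pi(R)\). By the equality of ranks, \(d_{ij}\) is not in the complex span
of \(R\). The complex kernel of \(R\) is thus contained in no hyperplane
\(w_i=w_j\). A complex vector space is not a finite union of proper subspaces,
so this kernel contains a vector \(w\) with distinct coordinates.

Apply Theorem~\ref{thm:planar} to \(z_j=\varepsilon^j\) and this \(w\). It
gives a permutation \(\sigma\) with \(v_{\sigma,\tau}\,w\neq0\) for all
\(\tau\ne\sigma\). None of these \(v_{\sigma,\tau}\) belongs to \(R\), so
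\(S_\sigma\ne S_\tau\) in \(\Z_p\) for all \(\tau\ne\sigma\).
\end{proof}

\section{Independence over Frobenius Subfields}
\label{app:independence}

\begin{proof}[Proof of Lemma~\ref{lem:independence}]
We first check that \(\bigcap_eL^{\ell^e}=\K\). An element
\(z\in L\setminus\K\) is transcendental over \(\K\). The elements of \(L\) that
are algebraic over \(\K(z)\) form a finite extension of \(\K(z)\), because an
intermediate field of a finitely generated extension is finitely generated. An
\(\ell^e\)-th root of \(z\) has degree \(\ell^e\) over \(\K(z)\), so it lies in
\(L\) for only finitely many \(e\).

Let \(\Lambda_e\) be the \(L\)-span of the vectors \((u_1,\ldots,u_s)\) that
have entries in \(L^{\ell^e}\) and satisfy \(\sum_iu_iy_i=0\). These spaces
decrease with \(e\) and have dimension at most \(s\), so they equal a fixed
space \(\Lambda\) for all large \(e\). Row reduction does not leave the
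subfield \(L^{\ell^e}\). The unique reduced echelon basis of \(\Lambda\)
therefore has entries in \(L^{\ell^e}\) for every large \(e\), and hence in
\(\K\). Each of its vectors is a linear relation among \(y_1,\ldots,y_s\).
Independence over \(\K\) forces \(\Lambda=0\).
\end{proof}

\end{document}
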